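\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Homeomorphisms that preserve sets with null projections}
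\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattila's theorem of 1986 states that a planar $C^2$-diffeomorphism which preserves sets of zero Favard length must be projective. We first extend this result to projections onto $m$-planes in $\R^n$, for all $1\le m<n$, and to bi-Lipschitz maps of class $W^{2,1}$. General bi-Lipschitz or quasiconformal maps with this property are projective on countably many pieces that cover almost all of the domain. We next show that if such a map $f$ has no projective piece of positive measure, then the projections of a set $A$ and those of $f(A)$ can be prescribed independently. Third, we treat planar homeomorphisms with no regularity assumption: one that preserves zero Favard length is projective on a set of positive area in every disc.
\end{abstract}

\maketitle

\section{Introduction}

Sets whose orthogonal projections almost all have measure zero have been studied since the beginnings of geometric measure theory. Besicovitch \cite{Bes39} and Federer \cite{Fed47} proved that a set of finite Hausdorff measure $\Haus^m$ has null projections onto almost all $m$-planes exactly when it is purely unrectifiable. For such sets the property is therefore invariant under all bi-Lipschitz maps. Larger sets are far more flexible. By theorems of Davies \cite{Dav52} in the plane and Falconer \cite{Fal86} in $\R^n$, their projections can be prescribed arbitrarily up to measure zero.

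Mattila \cite{Mat86} discovered that the invariance fails for these larger sets. He proved that a planar $C^2$-diffeomorphism preserves the sets with almost all projections null only if it takes segments to segments. The property is thus not conformally invariant, and this disproved Vitushkin's conjectured description of the removable sets for bounded analytic functions. Explicit counterexamples to that conjecture came later \cite{JM88,JM00,CDD26}.

Applying a diffeomorphism before projecting amounts to using a nonlinear family of projections, and much of the linear theory is now known for such families. This includes dimension estimates \cite{PS00}, the Besicovitch--Federer theorem \cite{HJJL12}, and decay estimates for self-similar sets \cite{LMT26}. In the plane, Davies' theorem was extended to arbitrary measures by Cs\"ornyei \cite{Cso01}, and to nonlinear families by Chang--McDonald--Taylor \cite{CMT23} and Chang et al.\ \cite{CFMMT26}; see also \cite{CC19,CCGSYZ26}. These extensions prescribe the projections for one family at a time.

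We will be interested in comparing the null sets of two families. Namely, we ask which homeomorphisms between domains of $\R^n$ preserve the sets with null projections. We know of no earlier answer for $n\ge3$, nor in the plane for maps that are not $C^2$.

\subsection{Shadows and invisible sets}

Throughout, we fix integers $1\le m<n$ and put $k=n-m$. A \emph{plane} is an affine $k$-plane in $\R^n$. We write $G$ for the Grassmannian of linear $k$-planes, $\gamma$ for its invariant probability measure, and $\pi_L$ for the orthogonal projection along $L\in G$ onto the $m$-plane $L^\perp$. The invariant measure on planes is
\[
\lambda(\cS)=\int_G\Haus^m\{y\in L^\perp: y+L\in\cS\}\,d\gamma(L).
\]

\begin{definition}
The \emph{shadow} $\Sh(A)$ of a Borel set $A\subset\R^n$ is the set of planes that meet $A$. We put
\[
\Fav(A)=\lambda(\Sh(A))=\int_G\Haus^m(\pi_LA)\,d\gamma(L),
\]
and call $A$ \emph{invisible} if $\Fav(A)=0$. A homeomorphism $f:U\to V$ between domains of $\R^n$ \emph{preserves invisibility} if $f(A)$ is invisible for every invisible compact set $A\subset U$.
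\end{definition}

The invisible sets are the Borel null sets of the $m$-dimensional integralgeometric measure. For $n=2$, the quantity $\Fav$ is the Favard length.

A \emph{projective transformation} is a map $x\mapsto (Mx+b)/(c\cdot x+d)$ whose $(n+1)\times(n+1)$ coefficient matrix is invertible. It acts on planes by a diffeomorphism away from a null set, and so preserves invisibility.

\begin{definition}
A homeomorphism $f:U\to V$ is \emph{piecewise projective} if there are projective transformations $T_1,T_2,\dots$ such that the sets $\{f=T_j\}$ cover almost all of $U$. It is \emph{regular} if both $f$ and $f^{-1}$ have an invertible approximate differential almost everywhere.
\end{definition}

Locally bi-Lipschitz and quasiconformal homeomorphisms are regular.

\subsection{Results}

Our first result is Mattila's theorem in every dimension and codimension, under a weaker smoothness assumption.

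\begin{theorem}\label{thm:Sobolev}
A locally bi-Lipschitz homeomorphism $f:U\to V$ of class $W^{2,1}_{\mathrm{loc}}$ preserves invisibility if and only if it is the restriction of a projective transformation. In particular, this holds for $C^2$-diffeomorphisms.
\end{theorem}

The theorem becomes false if the second derivatives are allowed to be measures, see Example~\ref{ex:fold}. With no assumption on second derivatives, we prove:

\begin{theorem}\label{thm:regular}
A regular homeomorphism $f:U\to V$ that preserves invisibility is piecewise projective. More precisely, the following are equivalent for regular $f$:
\begin{enumerate}[label={(\arabic*)},itemsep=2pt,topsep=1pt]
\item There is a Borel set $U_0\subset U$ of full measure such that $f(A)$ is invisible for every invisible compact set $A\subset U_0$.
\item The map $f$ is piecewise projective.
\end{enumerate}
\end{theorem}

When $f$ has no projective piece at all, the projections of a set carry no information about those of its image.

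\begin{theorem}\label{thm:independent}
Let $f:U\to V$ be a regular homeomorphism that agrees with no projective transformation on a set of positive measure. Let $\cA\subset\Sh(U)$ and $\cB\subset\Sh(V)$ be arbitrary Borel sets. Then there is a $\sigma$-compact set $A\subset U$ such that, up to $\lambda$-null sets,
\[
\Sh(A)=\cA\qquad\text{and}\qquad\Sh(f(A))=\cB .
\]
\end{theorem}

We next consider $C^1$-diffeomorphisms. These can be piecewise projective without being projective. Any quantitative form of the invariance rules this out:

\begin{theorem}\label{thm:C1}
If a $C^1$-diffeomorphism $f:U\to V$ is not projective, then there are compact sets $A_j\subset U$ with $\Fav(A_j)\to0$ and $\inf_j\Fav(f(A_j))>0$.
\end{theorem}

We finish by returning to the plane, where no regularity is needed.

\begin{theorem}\label{thm:planar}
Let $f:U\to V$ be any homeomorphism between planar domains that preserves invisibility. Then every disc in $U$ contains a set of positive area on which $f$ agrees with a projective transformation.
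\end{theorem}

\subsection{Methods}

The proofs rest on a general blocking theorem, Theorem~\ref{thm:blocking}. It implies that, given a measurable family of $k$-rectifiable sets with no flat pieces, some invisible compact set meets nearly all of them. The idea is to block each member at a point where its tangent plane lies in a small set of planes, using an obstacle that other planes rarely meet. There are three ingredients:
\begin{itemize}[itemsep=2pt,topsep=1pt]
\item Lemma~\ref{lem:target} finds an open set of planes of small measure that contains tangent planes of most members of the family;
\item Proposition~\ref{prop:local} builds an obstacle that is seen essentially only from a given open set of point--direction pairs;
\item Lemma~\ref{lem:algebraic} shows that a map sending many pieces of planes into planes is projective on a set of positive measure.
\end{itemize}

The obstacles are assembled from the planar sets of Davies \cite{Dav52}. The use of such ``Venetian blinds'' to separate curves from lines goes back to Mattila \cite{Mat86}, and the special role of points of tangency is prominent in the work of Chang--Cs\"ornyei \cite{CC19}. Covering by random translates is a standard device, as in Stein \cite{Ste61}. Lemma~\ref{lem:nonrect} is in the spirit of Fuglede's observation \cite{Fug57} that nonrectifiable curves are negligible.

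\subsection{Future Directions}

Our results leave three questions open. First, we do not know whether a $C^1$-diffeomorphism that preserves invisibility must be projective. Theorem~\ref{thm:regular} shows only that it is piecewise projective, and Theorem~\ref{thm:C1} needs a quantitative hypothesis. Second, we prove Theorem~\ref{thm:planar} only for $n=2$. Third, we do not know whether the projective pieces in that theorem must cover almost all of the domain.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the classical results that we use and derives two consequences of them. Section~\ref{sec:blocking} contains the blocking theorem. In Section~\ref{sec:regular} we deduce Theorems~\ref{thm:Sobolev}--\ref{thm:C1} and give examples. Section~\ref{sec:planar} is devoted to Theorem~\ref{thm:planar}.

\section{Preliminaries}\label{sec:prelim}

We write $|X|$ for the Lebesgue measure of $X\subset\R^n$, and $X^\rho$ for its closed $\rho$-neighborhood. For background on rectifiable sets and integral geometry, see \cite{Fed69,Mat95}.

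\subsection{Charts}

\begin{definition}
A \emph{chart} on a compact set $E\subset\R^n$ is a $C^1$ map $h$ from a neighborhood of $E$ to $\R^n$ whose differential is invertible at each point of $E$. We associate to it the continuous map
\[
\Pi_h(x,L)=h(x)+Dh(x)L,\qquad (x,L)\in E\times G,
\]
with values in the space of planes.
\end{definition}

For every compact set $A\subset E$ we have
\begin{equation}\label{eq:shadow}
\Sh(h(A))=\Pi_h(A\times G).
\end{equation}
We will use two classical facts on approximate differentiation, due to Stepanov and Whitney; see \cite[3.1.4 and 3.1.16]{Fed69}.

\begin{theorem}\label{thm:Whitney}
Let $f:U\to\R^n$ be measurable, and let $X\subset U$ be measurable.
\begin{enumerate}[label={(\arabic*)},itemsep=2pt,topsep=1pt]
\item The set on which $f$ has an approximate partial derivative in a fixed direction is measurable. If these derivatives exist almost everywhere on $X$ in $n$ fixed independent directions, then $f$ is approximately differentiable almost everywhere on $X$.
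\item If $f$ is approximately differentiable almost everywhere on $X$, then almost all of $X$ is covered by countably many compact subsets, on each of which $f$ agrees with a $C^1$ map.
\end{enumerate}
\end{theorem}

At the density points of such a compact set the two differentials agree. Thus, for a regular homeomorphism $f$, almost all of $U$ is covered by countably many compact sets on which $f$ agrees with a chart. The same holds for $f^{-1}$. In particular, both $f$ and $f^{-1}$ preserve Lebesgue null sets.

\subsection{Sets with prescribed projections}

Put $p_t(s,z)=z-ts$ for $(s,z)\in\R^2$. The following is a special case of the projection form of Davies' theorem \cite{Dav52}; see \cite[Theorem 6.9]{Fal03}.

\begin{theorem}\label{thm:Davies}
For every bounded interval $J\subset\R$ there is a Borel set $F\subset\R^2$ such that $p_t(F)\supset[0,1]$ for every $t\in J$, and $\Haus^1(p_t(F))=0$ for almost every $t\notin J$.
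\end{theorem}

\begin{lemma}\label{lem:blind}
Any two distinct $L_0,L_1\in G$ have compact neighborhoods $D\ni L_0$ and $Z'\ni L_1$ with the following property. For every finite Borel measure $\mu$ on $D$ and every $\delta>0$, there is a compact set $F\subset\R^n$ such that
\[
\mu\{L\in D:\Haus^m(\pi_LF)=0\}<\delta
\qquad\text{and}\qquad
\int_{Z'}\Haus^m(\pi_LF)\,d\gamma(L)=0 .
\]
\end{lemma}

\begin{proof}
Choose linear coordinates $(y,z)\in\R^k\times\R^m$ in which $L_0=\R^k\times\{0\}$ and $L_1$ is transverse to $\{0\}\times\R^m$. The elements of $G$ transverse to $\{0\}\times\R^m$ are the graphs $L_T$ of the $m\times k$ matrices $T=(t_{ij})$. Fix $i,j$ and $\tau>0$ such that the matrix of $L_1$ has $|t_{ij}|>\tau$. Let $D$ be a compact neighborhood of $L_0$ on which $t_{ij}\in J=[-\tau,\tau]$, and let $Z'$ be a compact neighborhood of $L_1$ on which $t_{ij}\notin J$.

Let $\mu'$ be the image of $\mu$ under $L_T\mapsto t_{ij}$, and let $F_1$ be given by Theorem~\ref{thm:Davies}. By measurable selection \cite[Theorem 18.1]{Kec95}, there is a $(\mu'\times\Haus^1)$-measurable map $\psi:J\times[0,1]\to F_1$ with $p_t(\psi(t,u))=u$. By Lusin's theorem, $\psi$ is continuous on a compact set $K$ whose complement has measure less than $\delta$. Then $F_0=\psi(K)\subset F_1$ is compact, and $\Haus^1(p_t(F_0))>0$ for all $t$ outside a set of $\mu'$-measure less than $\delta$. Put
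\[
F=\{(se_j,z):\ (s,z_i)\in F_0,\ \ z_l\in[0,1]\text{ for }l\ne i\}.
\]
Up to a linear isomorphism of the target, $\pi_{L_T}$ is the map $(y,z)\mapsto z-Ty$. The $i$-th coordinate of the image of $F$ ranges over $p_{t_{ij}}(F_0)$. Each nonempty slice on which this coordinate is constant contains a unit $(m-1)$-cube. Hence $\Haus^m(\pi_{L_T}F)>0$ if and only if $\Haus^1(p_{t_{ij}}(F_0))>0$, and both claims follow.
\end{proof}

\subsection{Maps that preserve many planes}

We recall the local form of the fundamental theorem of projective geometry; see \cite{Shi95}.

\begin{theorem}\label{thm:FTPG}
Let $U\subset\R^n$ be a domain, $n\ge2$. A continuous injective map $U\to\R^n$ that sends each segment in $U$ into a line is the restriction of a projective transformation.
\end{theorem}

We need a version in which only pieces of positive measure are sent into planes.

\begin{lemma}\label{lem:algebraic}
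Let $h$ be a chart on $E$ that is injective on $E$. Suppose that the planes $P$ such that
\begin{equation}\label{eq:flat}
\Haus^k(E\cap P\cap h^{-1}(P'))>0\quad\text{for some plane }P'
\end{equation}
do not form a $\lambda$-null set. Then $h$ agrees with a projective transformation on a subset of $E$ of positive measure.
\end{lemma}

\begin{proof}
Suppose that $P$ has direction $L$ and satisfies \eqref{eq:flat}, and put $S=E\cap P\cap h^{-1}(P')$. If $x$ is a density point of $S$ in $P$, then $Dh(x)L$ is the direction of $P'$. So for all $y\in S$ we have
\begin{equation}\label{eq:tangent}
Dh(x)^{-1}(h(y)-h(x))\in L .
\end{equation}
The closed set of triples $(P,x,y)$ with $x,y\in E\cap P$ that satisfy \eqref{eq:tangent} therefore has positive measure for $d\Haus^k(y)\,d\Haus^k(x)\,d\lambda(P)$.

Where $x\neq y$, this is a smooth positive measure on a bundle over the pairs $(x,y)$, with fiber $\{L\in G:y-x\in L\}$. Since $k<n$, a vector that is not parallel to $y-x$ belongs to almost no $L$ in this fiber. Hence the compact set
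\[
R=\{(x,y)\in E\times E:\ (h(y)-h(x))\wedge Dh(x)(y-x)=0\}
\]
has positive measure. Writing $R_x=\{y:(x,y)\in R\}$, we have
\[
\iiint|R_{x_1}\cap R_{x_2}\cap R_x|\,dx_1\,dx_2\,dx=\int|\{x:(x,y)\in R\}|^3\,dy>0 .
\]
We can thus fix $x_1\ne x_2$ such that, with $Y=R_{x_1}\cap R_{x_2}$, the set $X=\{x:|R_x\cap Y|>0\}$ has positive measure.

We next show that $h$ is rational on $Y$. Put $v_i(y)=Dh(x_i)(y-x_i)$ and $w=h(x_2)-h(x_1)\ne0$. For $y\in Y\setminus\{x_1,x_2\}$ there are scalars $s,t$ with
\[
h(y)=h(x_1)+sv_1=h(x_2)+tv_2,\qquad\text{so that}\qquad s\,v_1\wedge v_2=w\wedge v_2 .
\]
The right side of the last equation vanishes only for $y$ on one line. Therefore $h$ agrees almost everywhere on $Y$ with the rational map
\[
\varphi(y)=h(x_1)+\frac{\langle w\wedge v_2,\,v_1\wedge v_2\rangle}{|v_1\wedge v_2|^2}\,v_1 .
\]

For $x\in X$, the rational expression $(\varphi(y)-h(x))\wedge Dh(x)(y-x)$ vanishes for a set of $y$ of positive measure, and hence identically. So $\varphi$ sends every line through $x$ into a line. Consequently
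\[
D\varphi(y)v\wedge D^2\varphi(y)(v,v)=0
\]
whenever $\varphi$ is defined at $y$ and $y-v\in X$. These pairs $(y,v)$ have positive measure, so this rational expression also vanishes identically.

Finally, $D\varphi=Dh$ is invertible at almost every point of $Y$. Near such a point $\varphi$ is a diffeomorphism that sends segments into lines. By Theorem~\ref{thm:FTPG} it is projective there, and by rationality it is projective everywhere.
\end{proof}

\section{Blocking sets for rectifiable families}\label{sec:blocking}

In this section, we construct compact sets that meet most members of a given family and have small shadows in several charts at once.

\begin{definition}
A \emph{rectifiable family} in a compact set $E$ consists of a finite measure space $(\Omega,\Prob)$ and $k$-rectifiable sets $\Gamma_\omega\subset E$, $\omega\in\Omega$, with $0<\Haus^k(\Gamma_\omega)<\infty$. We require that
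\[
\nu_\omega(W)=\Haus^k\{x\in\Gamma_\omega:(x,T_x\Gamma_\omega)\in W\}
\]
be a measurable function of $\omega$ for every Borel set $W\subset\R^n\times G$. Here $T_x\Gamma_\omega\in G$ is the approximate tangent plane. We say that $W$ \emph{catches} $\omega$ if $\nu_\omega(W)>0$.
\end{definition}

To \emph{restrict} the family to $W$ is to keep only the $\omega$ caught by $W$, and to replace each $\Gamma_\omega$ by $\{x\in\Gamma_\omega:(x,T_x\Gamma_\omega)\in W\}$. The result is again a rectifiable family. Since $\omega\mapsto\nu_\omega$ is a measurable kernel, the events used in the random constructions below are jointly measurable.

\begin{theorem}\label{thm:blocking}
Let $(\Gamma_\omega)$ be a rectifiable family in $E$, and let $\cC$ be a finite set of charts on $E$. For each $h\in\cC$, let $\cS_h$ be a Borel set of planes such that, for almost every $\omega$,
\begin{equation}\label{eq:hyp}
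\Haus^k(\Gamma_\omega\cap h^{-1}(P))=0\quad\text{for every plane }P\notin\cS_h .
\end{equation}
Then for every $\eta>0$ there is a compact set $A\subset E$ such that
\[
\Prob\{\omega:A\cap\overline{\Gamma_\omega}=\emptyset\}<\eta
\qquad\text{and}\qquad
\lambda\big(\Sh(h(A))\setminus\cS_h\big)=0\quad\text{for all }h\in\cC .
\]
\end{theorem}

We begin by choosing the planes that will be allowed to see the obstacle.

\begin{lemma}\label{lem:target}
Let $(\Gamma_\omega)$ be a rectifiable family in $E$, let $h$ be a chart on $E$, and let $\cS$ be a Borel set of planes. Suppose that for almost every $\omega$, the image of $\nu_\omega$ under $\Pi_h$ either gives positive mass to $\cS$ or has infinite support. Then for every $\eps>0$ there is an open set of planes $\cO$ with $\lambda(\cO\setminus\cS)<\eps$, such that $\Pi_h^{-1}(\cO)$ catches all $\omega$ outside a set of measure less than $\eps$.
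\end{lemma}

\begin{proof}
The set $\mathcal K=\Pi_h(E\times G)$ is compact. Fix $p\in(0,1)$ with $p\lambda(\mathcal K)<\eps/4$. Partition $\mathcal K$ into finitely many Borel cells of diameter less than $1/j$, and let $N_j(\omega)$ be the number of cells whose preimage catches $\omega$. On the set $\Omega_\infty$ where the image measure has infinite support, $N_j(\omega)\to\infty$. Fix $j$ such that
\[
\int_{\Omega_\infty}(1-p)^{N_j(\omega)}\,d\Prob(\omega)<\eps/4 .
\]
Select each cell independently with probability $p$, and let $\cO_0$ be the union of the selected cells. The expectation of
\[
\lambda(\cO_0)+\Prob\{\omega\in\Omega_\infty:\nu_\omega(\Pi_h^{-1}\cO_0)=0\}
\]
is less than $\eps/2$. Fix a selection for which this sum is less than $\eps/2$. By outer regularity, there is an open set $\cO\supset\cO_0\cup\cS$ with $\lambda(\cO\setminus(\cO_0\cup\cS))<\eps/2$, and this set works.
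\end{proof}

The obstacle will be a union of small translated copies of a set from Lemma~\ref{lem:blind}. The next two lemmas estimate the shadow of one copy and the number of its useful positions. Both are of order $r^m$ for a copy of size $r$.

\begin{lemma}\label{lem:cost}
For every chart $h$ on $E$ there is a constant $C$ with the following property. Let $F\subset\R^n$ and $Z,Z'\subset G$ be compact, with $Z\subset\inte Z'$, and let $\rho>0$. Then for all sufficiently small $r>0$ and all $a\in\R^n$,
\[
\lambda\Big(\Pi_h\big((E\cap(a+rF))\times Z\big)\Big)\le Cr^m\int_{Z'}\Haus^m(\pi_LF^\rho)\,d\gamma(L).
\]
\end{lemma}

\begin{proof}
We may assume that there is a point $x_0\in E\cap(a+rF)$. Let $T(x)=h(x_0)+Dh(x_0)(x-x_0)$. The differential $Dh$ is uniformly continuous near $E$, and its inverse is bounded on $E$. So if $r$ is small, independently of $a$ and $x_0$, then
\[
|T^{-1}h(x)-x|\le\rho r\qquad\text{and}\qquad Dh(x_0)^{-1}Dh(x)L\in Z'
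\]
for all $x\in E\cap(a+rF)$ and $L\in Z$. Hence $T^{-1}$ sends the planes in question to planes that meet $a+rF^\rho$ and have direction in $Z'$. The set of all such planes has measure $r^m\int_{Z'}\Haus^m(\pi_LF^\rho)\,d\gamma(L)$.

The map $T$ acts on $G$ by a bi-Lipschitz map, and it scales the measure on each family of parallel planes by a constant. These distortions are controlled by $\|Dh(x_0)\|$ and $\|Dh(x_0)^{-1}\|$. So $T$ increases $\lambda$ by at most a factor $C$ that is independent of $x_0\in E$.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $\Gamma$ be $k$-rectifiable with $\Haus^k(\Gamma)<\infty$, and let $F$ be compact. Suppose that $\Haus^m(\pi_{T_x\Gamma}F)>0$ on a subset of $\Gamma$ of positive $\Haus^k$-measure. Then there is $c>0$ such that, for every $\rho>0$,
\[
\liminf_{r\to0}\ r^{-m}\,\big|\{a\in\R^n:\Haus^k(\Gamma\cap(a+rF^\rho))>0\}\big|\ge c .
\]
\end{lemma}

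\begin{proof}
Choose $b>0$ and a compact set $\Gamma'\subset\Gamma$ of positive measure with the following properties: it lies in a $C^1$-submanifold of dimension $k$, with tangent planes $T_x=T_x\Gamma$, and $\Haus^m(\pi_{T_x}F)\ge b$ on $\Gamma'$. Take $R\ge1$ with $F\subset B(0,R)$.

Given $\rho$, consider the disc $\Delta_x=x+(T_x\cap B(0,r))$. Let $\Gamma_r$ be the set of $x\in\Gamma'$ such that
\[
\Haus^k(\Gamma\cap B(y,\rho r))>0\quad\text{for all }y\in\Delta_x .
\]
Each density point of $\Gamma'$ in the submanifold belongs to $\Gamma_r$ for all small $r$. Thus $\Haus^k(\Gamma_r)\ge\Haus^k(\Gamma')/2$ for small $r$. Moreover, a ball of radius $s$ meets $\Gamma'$ in measure at most a fixed multiple of $s^k$. So a maximal $6Rr$-separated subset of $\Gamma_r$ has at least $c_1r^{-k}$ points, where $c_1>0$ does not depend on $\rho$.

Let $x$ be one of these points. If $a\in\Delta_x-rF$, then $a+rF^\rho$ contains $B(y,\rho r)$ for some $y\in\Delta_x$, so $a$ belongs to the set that we are measuring. The projection of $\Delta_x-rF$ along $T_x$ has measure at least $br^m$, and each of its nonempty fibers contains a translate of $\Delta_x$. By Fubini's theorem,
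\[
|\Delta_x-rF|\ge\alpha_kb\,r^{k+m},
\]
where $\alpha_k$ is the volume of the unit $k$-ball. These sets lie in the disjoint balls $B(x,2Rr)$. Summing gives the claim with $c=c_1\alpha_kb$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $D,Z'$ be as in Lemma~\ref{lem:blind}, and let $Z\subset\inte Z'$ be compact. Let $(\Gamma_\omega)$ be a rectifiable family in $E$ whose tangent planes lie in $D$, and let $\cC$ be a finite set of charts on $E$. Then for every $\eps>0$ there is a compact set $E'\subset E$ such that $E'\times G$ catches all $\omega$ outside a set of measure less than $\eps$, and
\[
\lambda(\Pi_h(E'\times Z))<\eps\quad\text{for all }h\in\cC .
\]
\end{lemma}

\begin{proof}
We choose $F$, $M$, $\rho$ and $r$, in this order.

Define a finite measure on $D$ by
\[
\mu(S)=\int\frac{\nu_\omega(E\times S)}{\nu_\omega(E\times G)}\,d\Prob(\omega),
\]
and let $F$ be given by Lemma~\ref{lem:blind} with $\delta=\eps/2$. Then $\Gamma_\omega$ and $F$ satisfy the hypothesis of Lemma~\ref{lem:volume} for all $\omega$ in a set $\Omega'$ with $\Prob(\Omega\setminus\Omega')<\eps/2$. Let $r$ and $\rho$ range over the reciprocals of positive integers, and put
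\[
v_\omega(r,\rho)=\big|\{a:\Haus^k(\Gamma_\omega\cap(a+rF^\rho))>0\}\big|,\qquad
c(\omega)=\inf_\rho\,\liminf_{r\to0}\,r^{-m}v_\omega(r,\rho).
\]
The function $c$ is measurable, and it is positive on $\Omega'$. Fix $M\ge1$ such that
\begin{equation}\label{eq:M}
\int_{\Omega'}e^{-Mc(\omega)}\,d\Prob(\omega)<\eps/2 .
\end{equation}
Let $B$ be a ball containing $E^1$, and let $C$ be the largest of the constants of Lemma~\ref{lem:cost} for $h\in\cC$. Since $F$ is compact and $\int_{Z'}\Haus^m(\pi_LF)\,d\gamma(L)=0$, we can fix $\rho$ such that
\begin{equation}\label{eq:rho}
2CM|B|\int_{Z'}\Haus^m(\pi_LF^{2\rho})\,d\gamma(L)<\eps .
\end{equation}

For small $r$, let $N=\lceil M|B|r^{-m}\rceil$. Choose $a_1,\dots,a_N$ independently and uniformly in $B$, and put
\[
E'=E\cap\bigcup_{i=1}^N(a_i+rF^\rho).
\]
Lemma~\ref{lem:cost}, applied to $F^\rho$, and \eqref{eq:rho} give $\lambda(\Pi_h(E'\times Z))<\eps$ for every choice of the points.

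When $r$ is small, every $a$ counted by $v_\omega(r,\rho)$ lies in $B$. So the probability that $E'\times G$ fails to catch $\omega$ is
\[
\big(1-v_\omega(r,\rho)/|B|\big)^N\le\exp\big(-Mr^{-m}v_\omega(r,\rho)\big).
\]
By Fatou's lemma and \eqref{eq:M}, its integral over $\Omega'$ is less than $\eps/2$ for small $r$. Some choice of the points therefore has both required properties.
\end{proof}

\begin{prop}\label{prop:local}
Let $(\Gamma_\omega)$ be a rectifiable family in $E$, and let $\cC$ be a finite set of charts on $E$. Let $W$ be a relatively open subset of $E\times G$ that catches every $\omega$. Then for every $\eps>0$ there is a compact set $E'\subset E$ such that $E'\times G$ catches all $\omega$ outside a set of measure less than $\eps$, and
\[
\lambda\big(\Sh(h(E'))\setminus\Pi_h(W)\big)<\eps\quad\text{for all }h\in\cC .
\]
\end{prop}

\begin{proof}
Given $(x_0,L_0)\in W$, choose a closed ball $Q$ centered at $x_0$ and an open set $H\ni L_0$ with $(E\cap Q)\times H\subset W$. Apply Lemma~\ref{lem:blind} to $L_0$ and each $L_1\in G\setminus H$. By compactness, we obtain finitely many pairs $(D_l,Z_l')$ as in that lemma, and compact sets $Z_l\subset\inte Z'_l$, $1\le l\le q$, that cover $G\setminus H$. Call
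\[
(E\cap Q)\times(D_1\cap\dots\cap D_q)
\]
a \emph{box}. It is a neighborhood of $(x_0,L_0)$ in $E\times G$, so countably many boxes cover $W$. Hence there are finitely many boxes, say $J$, such that every $\omega$ outside a set of measure less than $\eps/2$ is caught by one of them.

Fix one of these boxes and restrict the family to it. Apply Lemma~\ref{lem:remove} for $l=1,\dots,q$ in turn, with error $\eps/(2Jq)$. We start from $E\cap Q$, and after each step we restrict the family to the compact set just obtained. This yields a compact set $E''\subset E\cap Q$. The set $E''\times G$ catches all $\omega$ caught by the box, outside a set of measure less than $\eps/(2J)$. Since the compact sets decrease, we also have
\[
\lambda\big(\Pi_h(E''\times(G\setminus H))\big)<\eps/(2J)\quad\text{for all }h\in\cC .
\]
As $E''\times H\subset W$, equation \eqref{eq:shadow} gives $\lambda(\Sh(h(E''))\setminus\Pi_h(W))<\eps/(2J)$. Let $E'$ be the union of the $J$ sets $E''$.
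\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
Hypothesis \eqref{eq:hyp} passes to every restriction of the family. If the image of $\nu_\omega$ under $\Pi_h$ has an atom at $P$, then $\Haus^k(\Gamma_\omega\cap h^{-1}(P))>0$, so $P\in\cS_h$. If it has no atom, its support is infinite. Thus Lemma~\ref{lem:target} applies to every restriction, with $\cS=\cS_h$.

Given $\eps>0$, apply that lemma to each $h\in\cC$ in turn, restricting the family to $\Pi_h^{-1}(\cO_h)$ each time. Then apply Proposition~\ref{prop:local} with $W=\bigcap_h\Pi_h^{-1}(\cO_h)$. With suitably small errors, we obtain a compact set $E'\subset E$ such that
\[
\Prob\{\omega:\Haus^k(\Gamma_\omega\cap E')=0\}<\eps,\qquad
\lambda(\Sh(h(E'))\setminus\cS_h)<\eps\quad\text{for all }h\in\cC .
\]
Restrict the family to $E'\times G$ and repeat, using $\eps=2^{-j}\eta$ at step $j\geq1$. This gives compact sets $E\supset E_1\supset E_2\supset\cdots$. Put $A=\bigcap_jE_j$.

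For every $j$ we have $\lambda(\Sh(h(A))\setminus\cS_h)<2^{-j}\eta$, so this measure is zero. For all $\omega$ outside a set of measure less than $\eta$, the decreasing compact sets $E_j\cap\overline{\Gamma_\omega}$ are all nonempty. Hence $A$ meets $\overline{\Gamma_\omega}$.
\end{proof}

\section{Regular homeomorphisms}\label{sec:regular}

In this section, we apply the blocking theorem to families of pieces of planes, and prove Theorems~\ref{thm:Sobolev}--\ref{thm:C1}.

\begin{prop}\label{prop:onesided}
Let $h$ be a chart on $E$ that is injective on $E$ and agrees with no projective transformation on a subset of $E$ of positive measure. Let $\cA$ be a Borel set of planes, each of which meets $E$ in positive $\Haus^k$-measure. Then for every $\eta>0$ there is a compact set $A\subset E$ with
\[
\lambda(\cA\setminus\Sh(A))<\eta,\qquad\lambda(\Sh(A)\setminus\cA)=0,\qquad\Fav(h(A))=0 .
\]
\end{prop}

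\begin{proof}
Take $(\Omega,\Prob)=(\cA,\lambda)$ and $\Gamma_P=P\cap E$. Apply Theorem~\ref{thm:blocking} to the charts $\id$ and $h$, with $\cS_{\id}=\cA$ and $\cS_h=\emptyset$. Hypothesis \eqref{eq:hyp} holds for $\id$ because distinct planes intersect in $\Haus^k$-measure zero. It holds for $h$ by Lemma~\ref{lem:algebraic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Cover almost all of $U$ by compact sets $E_j\subset U$ on which $f$ agrees with a chart. By Fubini's theorem, almost every plane in $\cA$ belongs to one of the sets
\[
\cA_j=\{P\in\cA:\Haus^k(P\cap E_j)>0\}.
\]
Apply Proposition~\ref{prop:onesided} to $E_j$ and $\cA_j$ with $\eta=1/i$, and take the union over all $i,j$. This gives a $\sigma$-compact set $A_1\subset U$ such that $\Sh(A_1)=\cA$ up to a null set and $f(A_1)$ is invisible.

The same argument for $f^{-1}$ gives a $\sigma$-compact set $B\subset V$ such that $\Sh(B)=\cB$ up to a null set and $f^{-1}(B)$ is invisible. Put $A=A_1\cup f^{-1}(B)$.
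\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If (2) holds, take $U_0=\bigcup_j\{f=T_j\}$. A countable union of invisible sets is invisible, so (1) follows.

Now assume (1), and put $g=f^{-1}$. Two distinct projective transformations agree only on a null set. So only countably many of them, say $T_1,T_2,\dots$, agree with $f$ on a set of positive measure. Suppose that (2) fails. Then $X=U_0\setminus\bigcup_j\{f=T_j\}$ has positive measure, and so does $f(X)$. Choose a compact set $E\subset f(X)$ of positive measure on which $g$ agrees with a chart. This chart satisfies the hypothesis of Proposition~\ref{prop:onesided}.

The planes that meet $E$ in positive $\Haus^k$-measure have positive $\lambda$-measure. The proposition thus gives a compact set $B\subset E$ with $\Fav(B)>0$ and $\Fav(g(B))=0$. The set $A=g(B)\subset U_0$ contradicts (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
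Projective transformations preserve invisibility. Conversely, suppose that $f$ does. By Theorem~\ref{thm:regular}, it is piecewise projective. The weak derivatives of $f$ of orders one and two agree almost everywhere on $\{f=T_j\}$ with those of $T_j$. So for each unit vector $v$ we have
\[
Df(x)v\wedge D^2f(x)(v,v)=0\quad\text{for almost every }x\in U .
\]
On almost every line parallel to $v$, the curve $u(t)=f(x+tv)$ is $C^1$, its derivative is locally absolutely continuous, and $u'\wedge u''=0$ almost everywhere. Since $f$ is locally bi-Lipschitz, $u'$ never vanishes. Hence $u'/|u'|$ is locally absolutely continuous with derivative zero, and $f$ sends each segment of this line in $U$ into a line. By continuity, the same holds for every segment in $U$. Theorem~\ref{thm:FTPG} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
Put $g=f^{-1}$. Since $V$ is connected, there is a closed ball $E\subset V$ on whose interior $g$ is not projective. Let $\Omega$ be the set of planes $P$ for which $g(P\cap\inte E)$ is contained in no plane. This set is open.

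We claim that it is not empty. Otherwise, for $x\in\inte E$ and $L\in G$, the image of $(x+L)\cap\inte E$ lies in $g(x)+Dg(x)L$. Intersecting over all $L$ that contain a given vector, we see that $g$ sends segments in $\inte E$ into lines. This contradicts Theorem~\ref{thm:FTPG}. Thus $\lambda(\Omega)>0$.

Consider the family $\Gamma_P=P\cap E$, for $P\in\Omega$. If $P$ has direction $L$, the map $x\mapsto\Pi_g(x,L)$ is continuous and nonconstant on the disc $P\cap E$. Its image is therefore infinite, and this image is the support of the push-forward of $\nu_P$. Lemma~\ref{lem:target} with $\cS=\emptyset$, followed by Proposition~\ref{prop:local}, gives compact sets $B_j\subset E$ with
\[
\lambda(\Omega\setminus\Sh(B_j))<\lambda(\Omega)/2\qquad\text{and}\qquad\Fav(g(B_j))<1/j .
\]
Take $A_j=g(B_j)$.
\end{proof}

We close the section with two examples.

\begin{example}\label{ex:fold}
The map $f(x)=(x_1,\dots,x_{n-1},x_n+|x_1|)$ is bi-Lipschitz, and its second derivatives are measures. It is linear on each of two half-spaces, so $\Fav(f(A))\le C\Fav(A)$ for all Borel sets $A$. Thus several pieces can occur in Theorem~\ref{thm:regular}. Also, $W^{2,1}_{\mathrm{loc}}$ cannot be replaced by $Df\in BV_{\mathrm{loc}}$ in Theorem~\ref{thm:Sobolev}, and $C^1$ cannot be replaced by bi-Lipschitz in Theorem~\ref{thm:C1}.
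\end{example}

\begin{example}
Theorem~\ref{thm:independent} applies to every real-analytic diffeomorphism that is not projective. For the inversion $x\mapsto x/|x|^2$, it gives an invisible set whose image meets almost every plane. For the map from the Poincar\'e ball to the Klein model, it gives an invisible subset of the Poincar\'e ball that meets almost every totally geodesic $k$-dimensional subspace of hyperbolic space.
\end{example}

\section{Arbitrary homeomorphisms of the plane}\label{sec:planar}

In this section $n=2$ and $m=k=1$, so that planes are lines. We fix a homeomorphism $f:U\to V$ that preserves invisibility, and put $g=f^{-1}$. To prove Theorem~\ref{thm:planar}, we will extract the missing differentiability from this hypothesis.

\begin{lemma}\label{lem:nonrect}
There are a closed disc $K\subset V$ and a Borel set $\Omega$ of lines meeting $\inte K$, with $\lambda(\Omega)>0$, such that the arcs $g(\ell\cap K)$, $\ell\in\Omega$, have uniformly bounded length.
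\end{lemma}

\begin{proof}
For each $K$, the length of $g(\ell\cap K)$ is lower semicontinuous in $\ell\in\Sh(\inte K)$. Suppose that the lemma fails. Using discs with rational center and radius, we see that for almost every line $\ell$, every nondegenerate segment in $\ell\cap V$ has an image of infinite length.

Let $E\subset U$ be compact, and let $\Omega_E$ be the set of lines that meet $f(\inte E)$. For almost every $\ell\in\Omega_E$, the set $\Gamma_\ell=f^{-1}(\ell)\cap\inte E$ has infinite $\Haus^1$-measure. Let $v_\ell(r)$ be the area of its open $r$-neighborhood. If a maximal $2r$-separated subset of $\Gamma_\ell$ has $q$ points, then $v_\ell(r)\ge q\pi r^2$, and $\Gamma_\ell$ is covered by $q$ discs of radius $2r$. Hence $v_\ell(r)/r\to\infty$ as $r\to0$.

Given $\eps>0$, choose $N=\lfloor\eps/(4r)\rfloor$ independent uniform points in a disc $B\supset E^1$. Let $E'$ be the intersection of $E$ with the union of the closed discs of radius $r$ about these points. Then $\Fav(E')\le2rN<\eps$. The probability that $\ell\notin\Omega_{E'}$ is at most $(1-v_\ell(r)/|B|)^N$, which tends to zero. So for small $r$ some choice of the points gives $\lambda(\Omega_E\setminus\Omega_{E'})<\eps$.

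Start from a closed disc $E_0\subset U$, and iterate with errors whose sum is less than $\lambda(\Omega_{E_0})$. The intersection $A$ of the resulting compact sets is invisible. By compactness, $f(A)$ meets a set of lines of positive measure. This is a contradiction.
\end{proof}

Fix such $K$ and $\Omega$, and from now on write $\Gamma_\ell=g(\ell\cap K)$. These arcs form a rectifiable family in $g(K)$, indexed by $(\Omega,\lambda)$. To check measurability, divide $\ell\cap K$ into $j$ equal parts and consider the corresponding polygon inscribed in $\Gamma_\ell$. Its length measure, lifted to $\R^2\times G$ by the tangent direction, depends continuously on $\ell$. If $c$ is the arclength parametrization of $\Gamma_\ell$, the polygons are piecewise linear interpolants of $c$, and their derivatives converge to $c'$ in $L^1$. So the lifted measures converge weakly to $\nu_\ell$.

\begin{lemma}\label{lem:Phi}
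There are a Borel set of lines $\cP$ with $\lambda(\cP)>0$ and a Borel map $\Phi:\cP\to\Omega$ such that:
\begin{enumerate}[label={(\arabic*)},itemsep=2pt,topsep=1pt]
\item $\Haus^1(P\cap\Gamma_{\Phi(P)})>0$ for every $P\in\cP$;
\item the preimage under $\Phi$ of every $\lambda$-null set is $\lambda$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\theta(\ell,P)=\Haus^1(\Gamma_\ell\cap P)$ is Borel. For fixed $\ell$, the sum $\sum_P\theta(\ell,P)$ is at most the length of $\Gamma_\ell$. For fixed $P$, only countably many $\ell$ have $\theta(\ell,P)>0$, since two of the arcs share at most one point. Thus the Borel set $\{\theta>0\}$ has countable sections in both variables. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec95}, it is a countable union of Borel graphs over either variable. In particular,
\[
\vartheta(S)=\int_\Omega\ \sum_{P:(\ell,P)\in S}\theta(\ell,P)\,d\lambda(\ell)
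\]
defines a finite Borel measure on pairs of lines. Its first marginal is absolutely continuous with respect to $\lambda$.

Suppose that the second marginal is carried by a $\lambda$-null Borel set $\cS$; this includes the case $\vartheta=0$. Then \eqref{eq:hyp} holds with $h=\id$ and $\cS_{\id}=\cS$. Theorem~\ref{thm:blocking} gives an invisible compact set $A$ that meets $\Gamma_\ell$ for a set of $\ell$ of positive measure. But $f(A)$ meets all of these lines, which is impossible.

Hence there is a Borel graph $\{(\Phi(P),P)\}\subset\{\theta>0\}$ such that the restriction of $\vartheta$ to it has a second marginal with nonzero absolutely continuous part $\phi\,d\lambda$. Let $\cP$ be the part of the domain of $\Phi$ on which $\phi>0$. Then (1) holds. The image of $\phi\,d\lambda$ under $\Phi$ is bounded by the first marginal of $\vartheta$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
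The restriction of $f$ to an open disc also preserves invisibility, so it suffices to find one projective piece of positive area. With $\Phi$ as in Lemma~\ref{lem:Phi}, define Borel sets
\begin{align*}
W&=\{(x,L)\in U\times G:\ x+L\in\cP,\ x\in\Gamma_{\Phi(x+L)}\},\\
X&=\{x\in U:\ \gamma\{L:(x,L)\in W\}>0\}.
\end{align*}
By Fubini's theorem, $W$ has measure $\int_{\cP}\Haus^1(P\cap\Gamma_{\Phi(P)})\,d\lambda(P)>0$. Note that $f(x)\in\Phi(x+L)$ whenever $(x,L)\in W$.

We first show that $f$ is approximately differentiable almost everywhere on $X$. Let $c$ be the arclength parametrization of an arc $\Gamma_\ell$. The map $f\circ c$ moves monotonically along $\ell$, so it is differentiable almost everywhere. Also $|c'|=1$ almost everywhere. Up to a null set, the parameter interval is therefore a countable union of compact sets on which $f\circ c$ is Lipschitz and $c$ is bi-Lipschitz. Thus $\Haus^1$-almost all of $\Gamma_\ell$ is covered by countably many compact sets on which $f$ is Lipschitz. It follows that for $P\in\cP$, the map $f$ has an approximate derivative along $P$ at $\Haus^1$-almost every point of $P\cap\Gamma_{\Phi(P)}$.

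Suppose that $f$ fails to be approximately differentiable on a set $X'\subset X$ of positive area. By Fubini's theorem there are distinct $L_1,L_2\in G$ such that
\[
\{x\in X':(x,L_1)\in W\text{ and }(x,L_2)\in W\}
\]
has positive area. Almost everywhere on this set, $f$ has approximate partial derivatives in both directions. This contradicts Theorem~\ref{thm:Whitney}(1).

We next show that $X\cap f^{-1}(N)$ is null for every null Borel set $N\subset V$. The map $(x,L_1,L_2)\mapsto(x+L_1,x+L_2)$ is a diffeomorphism from $\{L_1\ne L_2\}$ onto the set of pairs of nonparallel lines. So the pairs of lines that have a common point in $N$ form a null set. By Lemma~\ref{lem:Phi}(2), its preimage under $\Phi\times\Phi$ is null as well. This preimage contains $(x+L_1,x+L_2)$ whenever $f(x)\in N$ and $(x,L_1),(x,L_2)\in W$. If $X\cap f^{-1}(N)$ had positive area, these triples would have positive measure, a contradiction.

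By Theorem~\ref{thm:Whitney}(2), almost all of $X$ is covered by countably many compact subsets on which $f$ agrees with a $C^1$ map. The critical points of a $C^1$ map of the plane have an image of area zero. By the previous paragraph, they occupy only a null part of each of these compact sets. We can therefore choose a compact set $E\subset X$ on which $f$ agrees with a chart $h$, and such that $W\cap(E\times G)$ has positive measure. Then
\[
\Haus^1\big(E\cap P\cap h^{-1}(\Phi(P))\big)>0
\]
for a set of lines $P\in\cP$ of positive measure. By Lemma~\ref{lem:algebraic}, $f$ is projective on a subset of $E$ of positive area.
\end{proof}

\begin{example}
Let $\psi:\R\to\R$ be an increasing homeomorphism with $\psi'=0$ almost everywhere. The map $f(x,y)=(\psi(x),\psi(y))$ has zero differential almost everywhere. So it is not regular, and it is projective on no set of positive area. By Theorem~\ref{thm:planar}, it sends some compact set of zero Favard length to a set of positive Favard length.
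\end{example}

\end{document}
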